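\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,fullpage,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathscr O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
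\newcommand{\fS}{\mathfrak S}
\newcommand{\Lsm}{\mathcal{LSM}}
\newcommand{\Tsm}{TSM}
\newcommand{\an}{\mathrm{an}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Span}{span}

\title{Skeletons of stable maps via connected fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ranganathan's theorem that the skeleton of the space of genus $0$ logarithmic stable maps to a toric variety is the space of tropical stable maps. The comparison map has finite fibers. These fibers are also nonempty and connected, because the interior of the moduli space is parametrized by a hyperplane complement. The descriptions of the moduli space as a toroidal modification of $\overline M_{0,n}\times X$ and as a tropical compactification follow.
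\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of Ranganathan's description~\cite{R17} of the space of genus $0$ logarithmic stable maps to a toric variety. The description has two parts, and we outline the argument for each before giving the statements.

\subsection*{I. The skeleton} The skeleton of the moduli space maps to the space of tropical stable maps, isomorphically on each cone. This is little more than the definition of the minimal logarithmic structure. The difficulty is to show that the map is bijective, that is, that each combinatorial type belongs to exactly one stratum. We do this without constructing or classifying any map from a nodal curve. A fiber of the map is finite. It is also a continuous image of a fiber of the tropicalization of a hyperplane complement, and two points of such a fiber can be joined within it along the line through them. A nonempty finite connected Hausdorff space is a point. See Theorem~\ref{thm:A}.

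\subsection*{II. The compactification} The moduli space has a strict birational morphism to the expected tropical compactification. Knowing the skeleton, one sees that this morphism contracts no divisor. Its logarithmic Jacobian therefore vanishes nowhere, and it is an isomorphism. See Theorem~\ref{thm:B}.

\subsection{Formal statement of results}

Let $X$ be a projective toric variety over $\CC$, with torus $T$, character and cocharacter lattices $M$ and $N$, and fan $\Delta$. Fix contact orders $\Gamma=(c_1,\dots,c_n)\in N^n$ with $\sum c_i=0$. They determine the curve class. Some $c_i$ may vanish, so $n$ counts all the markings, and we make no transversality assumption. We assume that $n\geq 3$, or that $n=2$ and $c_1\neq 0$. In the remaining cases there are no stable maps, algebraic or tropical.

Let $\Lsm_\Gamma(X)$ be the stack of minimal genus $0$ logarithmic stable maps with these contact orders, and let $\Lsm^\circ_\Gamma(X)$ be the locus where its logarithmic structure is trivial. Let $\Tsm^\circ_\Gamma(\Delta)$ be the cone complex of tropical stable maps, and $\Tsm_\Gamma(\Delta)$ the associated extended cone complex. These complexes and the map $\trop$ are recalled in Section~\ref{sec:skeleton}.

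\begin{customthm}{A}\label{thm:A}
The space $\Lsm^\an_\Gamma(X)$ has a continuous deformation retraction $\bm p$ onto its skeleton $\overline\fS$, and tropicalization factors as
\[
\begin{tikzcd}
\Lsm^{\an}_\Gamma(X) \arrow[swap]{dr}{\bm p} \arrow{rr}{\trop} & & \Tsm_\Gamma(\Delta) \\
& \overline \fS \arrow[swap]{ur}{\trop_{\fS}} &
\end{tikzcd}
\]
where $\trop_\fS$ is an isomorphism of extended cone complexes with integral structure.
\end{customthm}

\begin{customthm}{B}\label{thm:B}
Suppose that $n\geq 3$.
\begin{enumerate}
\item If $c_n=0$, then $\Tsm^\circ_\Gamma(\Delta)$ refines the cone complex of $\overline M_{0,n}\times X$, and $\Lsm_\Gamma(X)$ is the corresponding toroidal modification.
\item The space $\Lsm^\circ_\Gamma(X)$ embeds in a torus, and $\Tsm^\circ_\Gamma(\Delta)$ embeds as a fan in the cocharacter space of that torus. The closure of $\Lsm^\circ_\Gamma(X)$ in the resulting toric variety is the coarse space of $\Lsm_\Gamma(X)$.
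\end{enumerate}
\end{customthm}

These are Theorems~A and~B of~\cite{R17}, where a marking of contact order $0$ is assumed in both parts of the latter. The modification in (1) is formed with the integral structure of $\Tsm^\circ_\Gamma(\Delta)$, so it is a stack in general. The modification of varieties defined by the subdivision alone is its coarse space, see Remark~\ref{rem:roots}. We do not revisit the enumerative application in~\cite[Section 5]{R17}.

\subsection{Related results}

The original proof of Theorem~\ref{thm:A} has three steps~\cite[Section 3.7]{R17}. The first constructs $\trop_\fS$. The second proves surjectivity by gluing maps to toric strata and smoothing the result. The third proves injectivity using the irreducibility of spaces of glued maps and the theory of unsaturated logarithmic maps. We keep the first step, together with the logarithmic smoothness of the moduli space, which is due to Chen and Satriano~\cite{CS13}, and we include proofs of both. The other two steps are replaced by Lemmas~\ref{lem:coordinates} and~\ref{lem:connected}, which are calculations with valuations of linear polynomials. Earlier cases of the theorems appear in~\cite{ACP,CMR,CS13,Tev07}.

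The closest later work is by Ranganathan and Wise~\cite{RW20}. For $n\geq 3$ they identify the space of stable maps to the logarithmic multiplicative group $\mathbf G_{\log}$ with $\overline M_{0,n}\times\mathbf G_{\log}$, by lifting piecewise linear functions on families of nodal logarithmic curves. They explain Theorem~\ref{thm:B}(1) by comparing this non-representable moduli problem with $\Lsm_\Gamma(X)$ through stabilization, and refer to~\cite{CMR,R17} for the precise subdivision. Our proof of Theorem~\ref{thm:A} needs no second moduli problem, no lifting on nodal curves, and no stabilization, and it includes the case $n=2$.

The two lemmas have precedents. Realizing a rational tropical curve by a product of linear factors is standard, see Speyer~\cite{Spe14}, and our coordinates on the tropical moduli space are a variant of those of Gathmann, Kerber, and Markwig~\cite{GKM}. Lemma~\ref{lem:connected} is an analytic form of the fact that initial degenerations of linear spaces are linear, and the paths in its proof are Berkovich's~\cite{Ber90}. Fibers of tropicalization for the Grassmannian of planes are computed in~\cite{CHW}. Connectedness of strata is used to compare boundary complexes with tropical varieties by Hacking~\cite{Hac08} and by Helm and Katz~\cite{HK12}. What we add is the observation that connectedness can be checked in the interior of $\Lsm_\Gamma(X)$, before its boundary is understood, and that this proves the theorem.

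\section{Preliminaries}

We state the two general results on which Theorem~\ref{thm:A} rests. All logarithmic structures are fine and saturated, and $\CC$ has the trivial valuation and the trivial logarithmic structure.

\subsection{Berkovich spaces and skeletons}

Let $\cX$ be a proper logarithmically smooth Deligne--Mumford stack over $\CC$. It is normal, and the locus $\cX^\circ$ where the logarithmic structure is trivial is open and dense. For a geometric point $\xi$ with characteristic monoid $Q_\xi$, put
\[
\sigma_\xi=\Hom(Q_\xi,\RR_{\geq0}),\qquad \overline\sigma_\xi=\Hom(Q_\xi,\RR_{\geq0}\sqcup\{\infty\}).
\]
Generizations of geometric points, including isomorphisms, induce face maps between these cones. Let $\fS\subset\overline\fS$ be the colimits. Finitely many $\sigma_\xi$, one for each stratum, cover $\fS$.

We write $\cX^\an$ for the topological space underlying the analytification of the coarse space. A point $x\in\cX^\an$ is represented by a morphism $\spec(R)\to\cX$, where $R$ is the valuation ring of an algebraically closed extension $K$ of $\CC$, complete for a nontrivial real valuation $\nu$ that is trivial on $\CC$. Let $\xi$ be the image of the closed point. An element of $Q_\xi$ determines an element of $R$ up to a unit, and taking valuations gives a point $\bm p(x)$ of $\overline\sigma_\xi$.

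\begin{theorem}[{Thuillier~\cite{Thu07}, Abramovich--Caporaso--Payne~\cite[Section 6]{ACP}}]\label{thm:retraction}
The map $\bm p:\cX^\an\to\overline\fS$ is continuous, and has a continuous section that makes $\overline\fS$ a strong deformation retract of the Hausdorff space $\cX^\an$.
\end{theorem}

It is clear from the definition that $\bm p^{-1}(\fS)=\cX^{\circ,\an}$.

\subsection{Logarithmic stable maps}

Let $\xi=[f:C\to X]$ be a logarithmic stable map over a geometric point with characteristic monoid $Q_\xi$. The dual graph $G$ has a vertex $v$ for each component $C_v$, an edge for each node, and a leg for each marking. The smoothing parameter of a node $e$ has a class $\rho_e\in Q_\xi\setminus\{0\}$. The generic point of $C_v$ maps to a torus orbit $O(\sigma_v)$, and there $f$ induces a homomorphism $\varphi_v:\sigma_v^\vee\cap M\to Q_\xi$ that vanishes exactly on $\sigma_v^\perp\cap M$. We extend it to $M\to Q_\xi^\gp$.

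A character $\chi^m$ pulls back to a global section of $\cM_C^\gp$. Let $z$ be a local coordinate on $C_v$ at a node or marking $e$. By the local structure of logarithmic curves~\cite[Theorem 1.1]{GS13}, near $e$ we have
\begin{equation}\label{eq:local}
f^\flat\chi^m=(\text{unit})\cdot\widetilde\varphi_v(m)\cdot z^{\langle m,u_e\rangle},
\end{equation}
where $\widetilde\varphi_v(m)$ is a lift of $\varphi_v(m)$ to the logarithmic structure of the base, and $u_e\in N$ is the \emph{slope} of $e$ directed away from $v$. At the other points of $C_v$ the last factor is absent. The same formulas hold \'etale locally in any family containing $\xi$. The slope of the $i$th leg is $c_i$.

The \emph{combinatorial type} of $\xi$ is $\Theta=(G,(\sigma_v),(u_e))$. Writing $V$ and $E$ for the sets of vertices and edges, put
\begin{equation}\label{eq:cone}
\sigma_\Theta=\Big\{\big((h_v),(\ell_e)\big)\in\prod_{v\in V}\sigma_v\times\RR_{\geq0}^E\ :\ h_{v'}-h_v=\ell_eu_e\text{ for each edge $e$ from $v$ to $v'$}\Big\},
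\end{equation}
with the integral structure induced by $N^V\times\ZZ^E$. The map $\xi$ is \emph{minimal}, or \emph{basic}~\cite[Section 1.5]{GS13}, when
\begin{equation}\label{eq:minimal}
\sigma_\xi\longrightarrow\sigma_\Theta,\qquad \alpha\longmapsto\big((\alpha\circ\varphi_v),(\alpha(\rho_e))\big)
\end{equation}
is an isomorphism of cones with integral structure.

\begin{theorem}[{Abramovich--Chen~\cite{AC14}, Chen~\cite{Che14}, Gross--Siebert~\cite{GS13}}]
Minimal logarithmic stable maps with discrete data $\Gamma$ form a proper Deligne--Mumford stack $\Lsm_\Gamma(X)$. With its logarithmic structure, it represents the moduli problem of all logarithmic stable maps with these data over logarithmic schemes.
\end{theorem}

From now on we write $\cL=\Lsm_\Gamma(X)$ and $\cL^\circ=\Lsm^\circ_\Gamma(X)$.

\section{The skeleton of \texorpdfstring{$\Lsm$}{LSM}}\label{sec:skeleton}

Sections~\ref{sec:tropical} and~\ref{sec:pointwise} set up the diagram of Theorem~\ref{thm:A}, following~\cite{R17}. The new argument begins in Section~\ref{sec:fibers}.

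\subsection{Tropical stable maps}\label{sec:tropical}

Let $G$ be a finite tree with edges of positive real length and $n$ labeled legs of infinite length. A \emph{balanced map} $h:G\to N_\RR$ is a continuous map that is affine with slope in $N$ on each edge and leg, has slope $c_i$ on the $i$th leg, and has outgoing slopes summing to $0$ at each vertex. For $y\in G$, let $\sigma_y\in\Delta$ be the cone whose relative interior contains $h(y)$.

\begin{definition}
A \textbf{tropical stable map} is a balanced map such that each edge and leg maps into a cone of $\Delta$, and each vertex $v$ of valence at most $2$ has an outgoing slope outside $\Span(\sigma_v)$.
\end{definition}

This is the notion of~\cite[Section 3.1]{R17}, with stability phrased on the source: near a divalent vertex $v$, only $v$ maps to $\sigma_v$. Balancing excludes vertices of valence less than $2$.

A line meets the relative interior of a cone in an open interval, possibly empty, if its direction lies in the span of the cone, and in at most one point otherwise. So the divalent vertices must be exactly the non-branch points $y$ at which the slope is not in $\Span(\sigma_y)$, and there are finitely many such points. When $n=2$ there is at least one, as no cone contains a line. \emph{A tropical stable map is therefore the same as a balanced map from a metric tree without univalent vertices, taken up to subdivision.}

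Let $\Theta=(G,(\sigma_v),(u_e))$ be the type of a tropical stable map. The relative interior of the cone~\eqref{eq:cone} parametrizes the maps of type $\Theta$. Any other point of $\sigma_\Theta$ gives a balanced map after the edges of length $0$ are contracted. This map is stable, since a divalent vertex of the contracted tree comes from divalent vertices, and its cone is a face of theirs. If its type is $\Theta'$, the smallest face containing the point is $\sigma_{\Theta'}$.

Distinct points of $\sigma_\Theta$ give distinct maps, because the position on the metric tree of each vertex $v$ of $\Theta$ can be recovered from the map. If $v$ has valence at least $3$, it is the median of three ends. If $v$ is divalent, it lies on a path of constant slope $u\notin\Span(\sigma_v)$ between two such vertices or ends, and it is the only point of that path mapping to $\Span(\sigma_v)$. Thus the cones $\sigma_\Theta$ glue along faces to a cone complex in which each of them is embedded. This complex is $\Tsm^\circ_\Gamma(\Delta)$, and the extended cones $\overline\sigma_\Theta$ glue to $\Tsm_\Gamma(\Delta)$.

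\subsection{The skeleton and pointwise tropicalization}\label{sec:pointwise}

\begin{proposition}[{\cite[Proposition 2.1]{CS13}}]\label{prop:smooth}
The stack $\cL$ is logarithmically smooth.
\end{proposition}

\begin{proof}
Let $S\subset S'$ be a strict square-zero extension of affine logarithmic schemes with ideal $I$, and let $(\pi:C\to S,f)$ be a logarithmic stable map. The curve extends over $S'$, since the stack of prestable logarithmic curves is logarithmically smooth~\cite[Appendix A]{GS13}. The variety $X$ is logarithmically smooth with logarithmic tangent bundle $N\otimes\cO_X$, so the obstruction to extending $f$ lies in $N\otimes H^1(C,\pi^*I)$. This group vanishes in genus $0$.
\end{proof}

Theorem~\ref{thm:retraction} now provides the retraction $\bm p:\cL^\an\to\overline\fS$.

\begin{proposition}\label{prop:comparison}
The maps~\eqref{eq:minimal} glue to a morphism $\trop_\fS:\overline\fS\to\Tsm_\Gamma(\Delta)$ that carries each $\sigma_\xi$ isomorphically, with its integral structure, onto a cone of $\Tsm^\circ_\Gamma(\Delta)$.
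\end{proposition}

\begin{proof}
An interior point of $\sigma_\xi$ gives positive edge lengths and places each vertex $v$ in the relative interior of $\sigma_v$. We check that the result is a tropical stable map. If a node or marking maps to the orbit $O(\sigma)$, then $\sigma$ contains the cones of the adjacent vertices, and for a marking it also contains the contact order. So the edge or leg maps into $\sigma$. By~\eqref{eq:local}, the quotient $f^\flat\chi^m/\widetilde\varphi_v(m)$ is a rational function on $C_v$ with divisor $\sum_e\langle m,u_e\rangle[e]$. This divisor has degree $0$ for every $m$, which is balancing. If all slopes at $v$ lie in $\Span(\sigma_v)$, the function is constant for each $m\in\sigma_v^\perp\cap M$. These characters are coordinates on $O(\sigma_v)$, so $C_v$ is contracted, and $v$ has valence at least $3$ because $f$ is stable.

A generization $Q_\xi\to Q_{\xi'}$ smooths exactly the nodes with $\rho_e\mapsto0$, and carries the other $\rho_e$ and the $\varphi_v$ to those of $\xi'$. This is the rule by which the cones $\sigma_\Theta$ are glued, so the maps~\eqref{eq:minimal} are compatible.
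\end{proof}

We recall the map $\trop$. A point $x\in\cL^\an$ gives a family $f:\mathscr C\to X$ over a valuation ring $R$, with special fiber $\xi$ of type $\Theta$. A node $e$ has a local equation $zz'=t_e$ with $t_e\in R$, and we put $\ell_e=\nu(t_e)$. For $m\in\sigma_v^\vee\cap M$, the function $f^*\chi^m$ near the generic point of $C_v$ is a unit times an element of $R$, and we let $h_v(m)$ be the valuation of that element. Then $\trop(x)$ is the point of $\overline\sigma_\Theta$ with coordinates $((h_v),(\ell_e))$. These coordinates are the values of $\bm p(x)$ on $\varphi_v(m)$ and $\rho_e$, so
\begin{equation}\label{eq:factor}
\trop=\trop_\fS\circ\bm p.
\end{equation}

If $x\in\cL^{\circ,\an}$, the generic fiber is $\PP^1_K$. The metric tree $G$ embeds isometrically in $\PP_K^{1,\an}$ as the skeleton of the marked model $\mathscr C$, with each edge or leg parametrized by the valuation of its local coordinate $z$, see~\cite{BPR}. By~\eqref{eq:local}, $\trop(x)$ sends $y\in G$ to the functional $m\mapsto\nu_y(f^*\chi^m)$, where $\nu_y$ is the valuation at $y$. This is the description of $\trop$ in~\cite[Section 3.4]{R17}. Since $G$ has no univalent vertices, it is the union of the open paths in $\PP_K^{1,\an}$ between the marked points. In particular, $\trop(x)$ can be computed without knowing $\mathscr C$.

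\subsection{The fibers of tropicalization}\label{sec:fibers}

For $c\in N$, write $z\mapsto z^c$ for the one-parameter subgroup of $T$. An object of $\cL^\circ$ is a smooth marked rational curve with a map from the complement of the markings $p_i$ to $T$, of order $c_i$ along $p_i$. Conversely, every such map extends to a logarithmic map to $X$, since each $c_i$ lies in a cone of $\Delta$. Choose a coordinate $z$ with $p_1=0$ and $p_n=\infty$, and with $p_2=1$ if $n\geq3$. For $i<n$ let $a_i$ be the coordinate of $p_i$. Maps from $\PP^1$ to $T$ are constant, so
\begin{equation}\label{eq:product}
f(z)=\lambda\prod_{j<n}(z-a_j)^{c_j}
\end{equation}
for a unique $\lambda\in T$.

If $n\geq 3$, put $T'=T$. If $n=2$, let $T'$ be a subtorus complementary to the image of $z\mapsto z^{c_1}$. In that case, over an algebraically closed field, we may rescale $z$ to arrange that $\lambda\in T'$. Let $N'$ be the cocharacter lattice of $T'$, and let $U$ be the variety of pairs $(a,\lambda)$ with $\lambda\in T'$. Formula~\eqref{eq:product} defines a surjective morphism $U\to\cL^\circ$, which for $n\geq3$ is an isomorphism $M_{0,n}\times T\cong\cL^\circ$. We also write $\trop$ and $\bm p$ for the composites of these maps with the continuous surjection $U^\an\to\cL^{\circ,\an}$.

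Choose a basis $\lambda_1,\dots,\lambda_r$ of characters of $T'$. Then $U$ is the open subset of an affine space on which the affine-linear functions $a_i-a_j$ and $\lambda_k$ do not vanish. Let $\val$ be the map on $U^\an$ that records their valuations:
\[
\val(a,\lambda)=\big((\nu(a_i-a_j))_{i<j<n},\ \nu(\lambda)\big),\qquad \nu(\lambda)\in N'_\RR .
\]

\begin{lemma}\label{lem:coordinates}
There is a bijection $\jmath:\Tsm^\circ_\Gamma(\Delta)\to\val(U^\an)$ such that $\jmath\circ\trop=\val$.
\end{lemma}

\begin{proof}
Let $h:G\to N_\RR$ be a tropical stable map. Direct $G$ away from the $n$th end, and let $s:G\to\RR$ be a height function, increasing with slope $1$. For $i<n$, let $\gamma_i:\RR\to G$ be the path from the $n$th end to the $i$th, parametrized by $s$. These paths cover $G$. The paths $\gamma_i$ and $\gamma_j$ agree up to some height $d_{ij}$ and then separate; put $d_{ii}=\infty$. By balancing, the slope of $h\circ\gamma_i$ at a general height $s$ is the sum of the $c_j$ with $d_{ij}>s$. Hence
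\begin{equation}\label{eq:tropproduct}
h(\gamma_i(s))=w+\sum_{j<n}\min(s,d_{ij})\,c_j
\end{equation}
for some $w\in N_\RR$, and taking $s\ll0$ shows that $w$ does not depend on $i$. Fix the additive constant in $s$ by requiring $d_{12}=0$ if $n\geq3$, and $w\in N'_\RR$ if $n=2$. Define $\jmath(h)=(d,w)$. The numbers $d_{ij}$ determine the metric tree, and~\eqref{eq:tropproduct} then determines $h$, so $\jmath$ is injective.

Suppose that $h=\trop(a,\lambda)$. The path from $\infty$ to $a_i$ in $\PP^{1,\an}_K$ consists of the Gauss points of the discs $\nu(z-a_i)\geq s$. The paths to $a_i$ and $a_j$ separate at $s=\nu(a_i-a_j)$, and along the first of them $z-a_j$ has valuation $\min(s,\nu(a_i-a_j))$. So taking valuations in~\eqref{eq:product} gives~\eqref{eq:tropproduct} with $(d,w)=\val(a,\lambda)$. Thus $\jmath\circ\trop=\val$.

It remains to show that every $\jmath(h)=(d,w)$ is a value of $\val$. Work over the Hahn series field $\CC(\!(t^\RR)\!)$ and take $\lambda=t^w$, which settles the case $n=2$. For $n\geq3$, choose distinct complex numbers $b_e$ indexed by the edges and the first $n-1$ legs. Let $s(e)$ be the height of the initial vertex of $e$, and put $a_i'=\sum_{e\subset\gamma_i}b_et^{s(e)}$. The terms common to $\gamma_i$ and $\gamma_j$ cancel in $a_i'-a_j'$, which therefore has valuation $d_{ij}$. Since $d_{12}=0$, we may take $a_i=(a'_i-a'_1)/(a'_2-a'_1)$.
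\end{proof}

\begin{lemma}\label{lem:connected}
The fibers of $\val$ are path connected.
\end{lemma}

\begin{proof}
Represent two points of a fiber by $x,y\in U(K)$ over a common valued field $K$, and consider the line $g(\tau)=x+\tau(y-x)$ in the ambient affine space. For $s\in[0,\infty]$, let $\eta_s\in\mathbb A^{1,\an}_K$ be the Gauss point of the disc $\nu(\tau)\geq s$, that is, the valuation $\sum b_k\tau^k\mapsto\min_k(\nu(b_k)+ks)$. It depends continuously on $s$.

Let $l$ be one of the affine-linear functions defining $\val$. Since $\nu(l(x))=\nu(l(y))$, the valuation of $l\circ g=l(x)+\tau\,(l(y)-l(x))$ at $\eta_s$ is
\[
\min\big\{\nu(l(x)),\ s+\nu(l(y)-l(x))\big\}=\nu(l(x)).
\]
So $s\mapsto g(\eta_s)$ is a path in the fiber, joining $g(\eta_0)$ to $g(\eta_\infty)=x$. Exchanging $x$ and $y$ amounts to the substitution $\tau\mapsto1-\tau$, which fixes $\eta_0$. Hence $g(\eta_0)$ is also joined to $y$.
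\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

We have constructed $\bm p$ and $\trop_\fS$, and the diagram commutes by~\eqref{eq:factor}. Let $h\in\Tsm^\circ_\Gamma(\Delta)$. The map $\bm p:U^\an\to\fS$ is surjective, so by~\eqref{eq:factor} and Lemma~\ref{lem:coordinates},
\[
\trop_\fS^{-1}(h)=\bm p\big(\val^{-1}(\jmath(h))\big).
\]
The right side is nonempty by Lemma~\ref{lem:coordinates}, and connected by Lemma~\ref{lem:connected} and the continuity of $\bm p$. The left side is finite, because finitely many cones cover $\fS$ and each injects into $\Tsm^\circ_\Gamma(\Delta)$. As $\fS$ is Hausdorff, the fiber is a single point.

Thus $\trop_\fS:\fS\to\Tsm^\circ_\Gamma(\Delta)$ is a bijection. Each $\sigma_\xi$ embeds in $\fS$, since it embeds in the target, and by Proposition~\ref{prop:comparison} it is carried isomorphically onto a cone with its integral structure. So $\trop_\fS$ is an isomorphism of cone complexes with integral structure, and hence also of their extensions. \qed

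\section{Compactification in a toric variety}

In this section $n\geq3$, and we identify $\cL^\circ$ with $U=M_{0,n}\times T$.

\subsection{The fan of tropical maps}

The functions $a_i-a_j$ with $i<j<n$, other than the constant $a_1-a_2$, embed $M_{0,n}$ as a closed subvariety of its intrinsic torus $T_0$. Together with $\lambda$ they give a closed embedding $\iota:\cL^\circ\hookrightarrow\TT=T_0\times T$. If $\Lambda$ is the cocharacter lattice of $\TT$, then $\val$ and $\jmath$ take values in $\Lambda_\RR$. As in~\cite{R17}, we start from the known description of $\overline M_{0,n}$.

\begin{theorem}[{Tevelev~\cite[Theorems 1.4, 1.5 and Section 5]{Tev07}, after Kapranov; see also~\cite{GM10}}]\label{thm:tevelev}
The coordinates $d_{ij}$ embed $M_{0,n}^\trop$ as a fan $\cF$, with one cone for each stable $n$-marked tree. The closure of $M_{0,n}$ in the toric variety $X(\cF)$ is $\overline M_{0,n}$, the torus orbits cut out its strata, and the multiplication map $T_0\times\overline M_{0,n}\to X(\cF)$ is smooth and surjective.
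\end{theorem}

In particular, the cone complex of $\overline M_{0,n}\times X$ is $\cF\times\Delta$.

\begin{proposition}\label{prop:fan}
The map $\jmath$ is integral linear on each cone. The cones $\jmath(\sigma_\Theta)$ form a fan $\cT$ with support $|\cF|\times N_\RR$, and each of them projects into a cone of $\cF$. If $c_n=0$, then $\cT$ refines $\cF\times\Delta$.
\end{proposition}

\begin{proof}
On $\sigma_\Theta$ the height of each vertex, and in particular each $d_{ij}$, is a signed sum of edge lengths. Evaluating~\eqref{eq:tropproduct} at the vertex $v$ carrying the $n$th leg gives $w=h_v+s(v)c_n$. So $\jmath$ is integral linear on $\sigma_\Theta$. As $\jmath$ is injective, two image cones meet in a union of common faces, which is convex and hence a single face. Formula~\eqref{eq:tropproduct} defines a balanced map for any metric tree and any $w$, which gives the support. The stabilized graph is constant on the relative interior of $\sigma_\Theta$, so $d$ stays in one cone of $\cF$. If $c_n=0$, then $w=h_v$ stays in $\sigma_v$.
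\end{proof}

For a cone $\kappa=\jmath(\sigma_\Theta)$, the image $\Lambda_\kappa$ of the lattice of $\sigma_\Theta$ has finite index in $\Lambda\cap\Span(\kappa)$. A fan with such a compatible system of sublattices defines a toric stack $\cX(\cT)$, see~\cite{GiMo,Tyo12}. To describe its chart at $\kappa$, choose a sublattice $\Lambda'\subset\Lambda$ of finite index with $\Lambda'\cap\Span(\kappa)=\Lambda_\kappa$, and let $\TT'$ be its torus. The chart is the quotient stack
\[
\big[\spec\CC[\kappa^\vee\cap\Lambda'^\vee]\,\big/\ker(\TT'\to\TT)\big].
\]
The stack $\cX(\cT)$ is separated, Deligne--Mumford, and logarithmically smooth. It has dense torus $\TT$ and coarse space $X(\cT)$. Consider the closed substack
\[
\cY=\overline M_{0,n}\times_{X(\cF)}\cX(\cT)\subset\cX(\cT)
\]
with the induced logarithmic structure. As in~\cite[Section 2]{Tev07}, the multiplication map $\TT\times\cY\to\cX(\cT)$ is a base change of $\TT\times\overline M_{0,n}\to X(\cF)$, so it is smooth. It is also strict, so $\cY$ is logarithmically smooth, with interior $U$. Hence $\cY$ is the closure of $U$ in $\cX(\cT)$, and its coarse space is the closure of $U$ in $X(\cT)$. If $c_n=0$, then
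\[
\cY=(\overline M_{0,n}\times X)\times_{X(\cF)\times X}\cX(\cT)
\]
is the toroidal modification of $\overline M_{0,n}\times X$ defined by the refinement in Proposition~\ref{prop:fan}.

\subsection{Proof of Theorem~\ref{thm:B}}

By the preceding paragraph, both parts follow once we extend $\iota$ to an isomorphism $\cL\to\cY$.

\medskip\noindent
{\bf Step I. The embedding extends to a strict morphism.} Let $\xi$ be a closed point of $\cL$ of type $\Theta$, and take $\kappa$ and $\Lambda'$ as above. Units on $\cL^\circ$ are sections of $\cM^\gp_\cL$ by~\cite[Theorem 11.6]{Kat94}. After choosing a splitting of the \'etale stalk, we therefore obtain
\[
\iota^*:\Lambda^\vee\longrightarrow\cM^\gp_{\cL,\xi}\cong\cO_{\cL,\xi}^\times\times Q_\xi^\gp .
\]
The identity $\jmath\circ\trop=\val$, applied to monomial valuations centered at $\xi$, says that the second component is dual to $\jmath:\sigma_\xi\to\kappa$. It therefore extends to $\Lambda'^\vee$, and identifies $Q_\xi$ with the quotient of $\kappa^\vee\cap\Lambda'^\vee$ by its units. The first component extends to $\Lambda'^\vee$ because $\cO^\times_{\cL,\xi}$ is divisible. This gives a strict extension of $\iota$ to an \'etale neighborhood of $\xi$.

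Since $\cL$ is normal and $\cX(\cT)$ has finite diagonal, the identifications of these extensions over $\cL^\circ$ extend uniquely over the overlaps, so they glue. As $\cL$ is reduced and $\cL^\circ$ is dense, the result factors through a strict morphism $\psi:\cL\to\cY$. It is proper and is an isomorphism over $U$, so it is surjective.

\medskip\noindent
{\bf Step II. The morphism is \'etale in codimension one.} Let $D$ be an irreducible boundary divisor of $\cL$, and let $\kappa$ be its ray in $\cT$. By Theorem~\ref{thm:A} no other boundary divisor has this ray, so the preimage of the orbit $O(\kappa)$ lies in $D$. As $\psi$ is surjective, $\psi(D)$ contains $\cY\cap O(\kappa)$, which is nonempty and of codimension one in $\cY$. At the generic point of $D$, then, $\psi$ is given in \'etale charts by an extension of discrete valuation rings with finite residue extension. By strictness, a uniformizer pulls back to a uniformizer. We are in characteristic $0$, so $\psi$ is \'etale at this point.

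\medskip\noindent
{\bf Step III. The morphism is an isomorphism.} The map $\psi^*\Omega^{\log}_\cY\to\Omega^{\log}_\cL$ is a map of vector bundles of equal rank. By Step II its determinant vanishes on no divisor, and hence nowhere. So $\psi$ is logarithmically \'etale, and being strict it is \'etale~\cite[Propositions 3.8 and 3.12]{Kat89}. Its relative inertia is then finite \'etale over $\cL$ and trivial over $\cL^\circ$, so $\psi$ is representable. It is thus finite \'etale of degree $1$, that is, an isomorphism. \qed

\medskip
When $c_n=0$, formula~\eqref{eq:product} gives $\lambda=f(p_n)$. So the modification $\cL\to\overline M_{0,n}\times X$ is the natural map, given by the stabilized source curve and evaluation at $p_n$.

\begin{remark}\label{rem:roots}
The sublattices $\Lambda_\kappa$ cannot be ignored in Theorem~\ref{thm:B}(1). Take $X=\PP^1$ and $\Gamma=(2,-2,0)$. If the trivalent vertex lies at $w\neq0$, then one branch of the tree crosses the origin at distance $\ell=|w|/2$ from it. So $\cT=\Delta$, but the integral points are the even integers. Accordingly $\cL$ is $\PP^1$ with stabilizer $\mu_2$ at $0$ and at $\infty$, where the source has a component that is a double cover of $X$ with only two special points.
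\end{remark}

\end{document}
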